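\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Dense wire phase of a faceted strained film:\\
exact ground state and selected period}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A close-packed array of infinitely long triangular wires is proved to be the
ground state of a strained film, in the small-slope model with facet and edge
energies, when the wire facets are sufficiently cheaper than the flat surface.
The array is compared with all two-dimensional faceted profiles, of any height.
Below an explicit thickness the wires win even if the two facet families are
equivalent, and any inequivalence fixes their orientation. With strong
inequivalence the phase extends to at least 79\% of the thickness at which
islands ripen. If the end facets are at least 24\% steeper than the sides, it
extends all the way, and the period then locks.
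\end{abstract}

\maketitle

A film compressed by its substrate can relieve part of its strain by breaking
into faceted islands, which are usually compact. GaAs on GaP(001) is an
exception. Ohlsson, Miller, and Pistol found that between about three and seven
monolayers the surface is covered by parallel wires, 2 nm high, 13 nm apart, and
often more than 0.25 $\mu$m long \cite{Ohlsson}. They attributed the orientation
to the unequal energies of two families of facets, and left the origin of the
size and of the long shape as open problems. Related wires have since been grown
from Ge on Si \cite{Chen,Zhang}.

Equilibrium theories of these structures compare a few chosen shapes. Flat
islands of fixed height elongate if they exceed their optimal size
\cite{TandT} or if the strain is anisotropic \cite{Pradhan}. An assumed periodic
corrugation has a local energy minimum only below a critical mismatch
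\cite{Corrugated}. Islands of a given shape can resist ripening when their facets
lower the surface energy \cite{Arrays}, and can coexist with ripened islands at
high coverage \cite{Daruka}. Closest to the present work, Refs.~\cite{Chen,Zhang}
balance facet, edge, and elastic energies to find the preferred width of a wire
of assumed section. None of these shows that a wire array beats all huts,
pyramids, mounds, and irregular mixtures. Exact proofs of stripe order exist for
two-valued patterns \cite{GS,DR,Reggiani} and for a sawtooth model of martensite
\cite{GM}. There the nonlocal energy favors fine patterns. In a film of free
height it favors coarse ones, and those results do not apply.

We use the same energy balance as Refs.~\cite{Chen,Zhang}, but assume nothing
about shape, height, or arrangement. We prove that the dense wire array is the
unique ground state over an explicit range of parameters, and we locate the
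thickness at which ripening ends the phase. The long shape requires no anisotropy
between the facet families. The period is set first by the amount of material
and then by a balance between edge energy and ripening. The method bounds the
elastic relaxation of an arbitrary surface by quantities that can be read from
its cross sections, with no loss for the array.

The model surface is a height $h(x,y)\ge0$ above a fixed wetting layer, periodic
on a rectangular cell $\Omega$, with mean thickness $H$. It is continuous and made
of finitely many polygonal facets. These are $A$ facets with
$\nabla h=(\pm m,0)$, $B$ facets with $\nabla h=(0,\pm rm)$, and flat facets $O$ at
any height. We write $S=\max(1,r)$. Up to a constant at fixed $H$, the energy is
\begin{equation}
E=\Delta\,|O|+\Gamma\,|B|+\eta\,{\cal L}-c\,Q(h).
\label{E}
\end{equation}
Bars denote projected areas, and $\Delta$ and $\Gamma$ are surface energies per
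projected area measured from that of $A$. Thus $\Gamma$ is the facet
inequivalence of Ref.~\cite{Ohlsson}. The edges have total projected length
${\cal L}$ and energy $\eta>0$ per unit length. The last term is the small-slope
relaxation energy \cite{TandT}. For misfit stress $\sigma$ on an isotropic
substrate with Young's modulus $Y$ and Poisson ratio $\nu$, we have
$c=(1-\nu^2)\sigma^2/Y$ and
\begin{equation}
Q(h)=|\Omega|\sum_{\bf k}|{\bf k}|\,|\hat h_{\bf k}|^2
=\frac1{4\pi}\int_\Omega d^2p\int_{{\bf R}^2}d^2p'\,
\frac{[h(p)-h(p')]^2}{|p-p'|^3}.
\label{Q}
\end{equation}

The wire array is the sawtooth $h=m\,{\rm dist}(x,2w{\bf Z})$, with half period
$w=2H/m$. Its Fourier series gives an energy per unit area of $\eta/w-qcm^2w$,
where $q=7\zeta(3)/\pi^3\approx0.2714$. The derivative of this energy with respect
to $H$ is $-cm\mu$, where
\begin{equation}
\mu=2q+\frac{H_0^2}{2H^2},\qquad H_0=\sqrt{\eta/c}.
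\label{mu}
\end{equation}

Ripening is governed by the greatest possible relaxation per volume,
$\mu_c=\sup Q(h)/(m\int h)$, with the supremum over all nonzero profiles and all
cells. This number depends only on $r$, and
\begin{equation}
\frac{4\ln2}{\pi}\,S\le\mu_c\le2S.
\label{muc}
\end{equation}
The lower bound is the value for widely spaced triangular ridges of the steeper
facet, from $\int_0^\infty s^{-3}\sin^4\!s\,ds=\ln2$. For the upper bound, count in
Eq.~(\ref{Q}) twice the pairs with $h(p)>h(p')$, and use
$h(p)-h(p')\le\min[h(p),mS|p-p'|]$. With $\mu_*=\max(4q,\mu_c)$, we define
\begin{equation}
H_c=\frac{H_0}{\sqrt{2(\mu_c-2q)}},\qquad
H_*=\frac{H_0}{\sqrt{2(\mu_*-2q)}}.
\end{equation}
By Eq.~(\ref{muc}), $0.79H_c\le H_*\le H_c$ for every $r$, and $\mu_c>4q$ and
$H_*=H_c$ for $r\ge1.24$.

There are three results. In the first two, the width of the cell along $x$ is a
multiple of $2w$, and the flat surface is costly enough that
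\begin{equation}
\Delta>2\mu cmH=m\,(\eta/H+4qcH).
\label{Delta}
\end{equation}

(i) Let $r=1$ and $H\le0.4H_0$. For every $\Gamma>0$ the array is the only
minimizer of $E$ at thickness $H$, up to translation. For $\Gamma=0$ the only
minimizers are the array and, if it fits the cell, its rotation by $90^\circ$.

(ii) Let $r>0$ be arbitrary and $H<H_*$, so that $d=\mu-\mu_*>0$. The array is the
only minimizer, up to translation, if $\Gamma>2cmH\,\Gamma_0$, where
\begin{equation}
\Gamma_0=\mu+r^2\left[1+\frac8d\,e^{3(\mu+2S)/d}\right].
\label{Gamma0}
\end{equation}

(iii) If $H>H_c$, or if $\Delta<m\eta/H$, the array is not a minimizer in large
cells. Suppose that $H>H_c$, that $\mu_c>4q$, and that Eq.~(\ref{Delta}) holds at
the thickness $H_c$. Given $\delta>0$, take $\Gamma$ large enough and then the cell
large enough. Every profile with energy close enough to the infimum then has all
but a fraction $\delta$ of its area on $A$ slopes that climb from a valley below
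$\delta H_c$ to a ridge within $\delta H_c$ of the height $2H_c$. The period
therefore locks at $4H_c/m$, and the extra material collects on a small fraction
of the surface.

For the proofs, lengths are measured in units of $w$, heights in units of $mw$,
and energies per area in units of $cm^2w=2cmH$. The array then has unit slope,
height, and half period. Equation (\ref{mu}) reads $\mu=2q+2\eta$, and
Eq.~(\ref{Delta}) reads $\Delta>\mu$. The quantity
\begin{equation}
G(h)=E+\mu\int h-2\eta|\Omega|
\end{equation}
vanishes for the array and differs from $E$ by a constant at fixed thickness. To
prove (i) and (ii) we show that $G\ge0$ for every profile, and identify the cases
of equality.

The geometry is described through cross sections. Let $g\ge0$ be a periodic,
piecewise linear function of one variable with slopes $0$ and $\pm1$. Its maxima
and minima divide one period into $2N$ monotone runs, each with a lowest height
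$b$ and a rise $\ell$. Let $P=\sum\ell$ be the total sloped length, and $J$ the
number of junctions between sloped and level pieces. The departure from the array
is measured by
\begin{equation}
X=\sum_{\rm runs}\left[\tfrac12(\ell-1)^2+b\ell\right]
=\int_{\rm sloped}g+N-P\ \ge0 .
\label{X}
\end{equation}
All four quantities are zero for constant $g$. If a function $\Theta$ of the
height has $\Theta'\le\lambda$ with $\lambda\ge0$, then
\begin{equation}
\int_{\rm sloped}\Theta(g)\le2N\int_0^1\Theta+(P-2N)\,\Theta(1)+\lambda X .
\label{local}
\end{equation}
Indeed, each run contributes
$\int_b^{b+\ell}\Theta\le\int_0^\ell\Theta+\lambda b\ell$, and Taylor's formula at
$\ell=1$ bounds $\int_0^\ell\Theta$.

The elastic energy is resolved by length scale, as is usual for power-law
interactions \cite{GLL}. Since $|k|=(2/\pi)\int_0^\infty k^2(t^2+k^2)^{-1}dt$, we
have $Q=(2/\pi)\int_0^\infty Q_t\,dt$, with
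\begin{equation}
Q_t(h)=|\Omega|\sum_{\bf k}\frac{k^2|\hat h_{\bf k}|^2}{t^2+k^2}
=\min_f\int\left[\frac{|\nabla(h-f)|^2}{t^2}+f^2\right].
\label{var}
\end{equation}
The second form follows by minimizing each Fourier mode of the periodic function
$f$, and the same formulas hold in one dimension. Any trial function $f$ thus
bounds the relaxation from above. For a quantity with index $t$, the subscripts
$<$ and $>$ will denote $(2/\pi)\int dt$ over $t<\tau$ and $t>\tau$, with $\tau$
chosen later. Put
\begin{equation}
\phi(s)=\tanh\frac s2,\qquad j_t(\ell)=\frac{t\ell-2\phi(t\ell)}{t^3},\qquad
q_t=j_t(1),\qquad \beta_t=j_t'(1)=\frac{\phi(t)^2}{t^2}.
\end{equation}
For the array, $Q_t$ per unit area is
$\sum_{n\ {\rm odd}}8/[\pi^2n^2(t^2+\pi^2n^2)]=q_t$. Rescaling $t$ then gives
\begin{equation}
\frac2\pi\int_0^\infty j_t(\ell)\,dt=q\ell^2,\qquad
q_<+q_>=q,\qquad \beta_<+\beta_>=2q .
\label{sums}
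\end{equation}

The central estimate concerns the short scales. For every section $g$,
\begin{equation}
Q_>(g)\le2Nq_>+(P-2N)\beta_>+4qX+R ,
\label{short}
\end{equation}
where the level pieces may be charged in either of two ways,
\begin{equation}
R=R_1=\int_{\rm level}(\beta_>+4qg)\qquad{\rm or}\qquad
R=R_2=\frac J{\pi\tau^2}.
\end{equation}
This is trivial for constant $g$. Otherwise we first reduce to sections whose
valleys all lie at zero height, and then use a trial function.

The reduction is made by sliding. Let $D$ be the right side of Eq.~(\ref{short})
minus the left. Lowering $g$ until it touches zero does not increase $D$. Call a
maximal interval on which $g'\ne1$ a block, and suppose that some block does not
touch zero. Another block does, so the chosen block lies between two distinct
rising pieces. Slide it rigidly along the direction of these pieces, which
lengthens one and shortens the other. The motion is stopped in each direction
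when a rising piece vanishes or the block touches zero. In between, $N$, $P$, and
$J$ are constant, and $X$ and $R_1$ are affine functions of the displacement. With
$\rho=1-g'\ge0$ and period $L$,
\begin{equation}
Q_t(g)=\int_0^L\!\!\int_0^L\rho(x)\rho(x')K_t(x-x')\,dx\,dx'-\frac L{t^2},
\qquad K_t(x)=\sum_n\frac{e^{-t|x+nL|}}{2t}.
\end{equation}
The slide translates the part of $\rho$ in the block and leaves the rest fixed.
Because $K_t$ is convex between multiples of $L$, $Q_t$ is convex in the
displacement. Hence $D$ is concave, and one of the two end positions does not
increase it. At an end position $N$ and $J$ may drop. This cannot raise $D$, since
by Eq.~(\ref{X}) the total coefficient of $N$ is $2q_>-2\beta_>+4q\ge0$.

The mirror image of this move applies to maximal intervals on which $g'\ne-1$.
Each move either reduces the number of linear pieces, or keeps that number and
adds a component to the zero set of $g$. The process therefore stops. At that
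point every rising piece starts at zero and every falling piece ends at zero. It
remains to prove $D\ge0$ for a row of symmetric triangles and trapezoids,
possibly with gaps at zero height.

The trial function takes the value $-\phi(t)/t$ at the foot of every slope. On a
slope of rise $\ell$, with $s=t\ell$, choose
\begin{equation}
tf=z\cosh(s-tg)-\sinh(s-tg),\qquad z=\tanh s-\frac{\phi(t)}{\cosh s}.
\label{trial}
\end{equation}
Since $f''=t^2f$, the integral in Eq.~(\ref{var}) reduces to boundary terms. Using
$1-1/\cosh s=\phi(s)\tanh s$ and $\phi(s)^2\tanh s=2\phi(s)-\phi(2s)$, the slope
contributes
\begin{equation}
j_t(\ell)+t^{-3}\tanh(t\ell)\,[\phi(t\ell)-\phi(t)]^2 .
\label{cost}
\end{equation}
The function $j_t$ is convex, so $j_t(\ell)-q_t-\beta_t(\ell-1)\ge0$. By
Eq.~(\ref{sums}), $(2/\pi)\int_0^\infty dt$ of this remainder is $q(\ell-1)^2$. For
the second term of Eq.~(\ref{cost}) let $n=\max(1,\ell)$. Concavity of $\phi$ gives
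$|\phi(t\ell)-\phi(t)|\le|\ell-1|\,\phi(tn)/n$, so the corresponding integral is
at most
\begin{equation}
(\ell-1)^2\,\frac2\pi\int_0^\infty\frac{\phi(s)^2\tanh s}{s^3}\,ds
=(\ell-1)^2\,\frac2\pi\int_0^\infty\left[\tfrac12j_s(2)-j_s(1)\right]ds
=q(\ell-1)^2 .
\end{equation}
Each slope thus contributes at most $q_>+\beta_>(\ell-1)+2q(\ell-1)^2$ to the bound
on $Q_>$. The sum gives the first three terms of Eq.~(\ref{short}).

Level pieces give the last term. If $f$ is kept constant on them, a gap costs
$\beta_t$ per unit length, and a top at height $\ell$ costs
$z^2/t^2\le\beta_t+\phi(2t\ell)^2/t^2$. By Eq.~(\ref{sums}) the last term
integrates to at most $4q\ell$, which yields $R_1$. Alternatively, solve
$f''=t^2f$ on each level piece. Its two end values are equal and at most $1/t$ in
magnitude, so it costs at most $2/t^3$. Each level piece has two junctions, which
yields $R_2$. This proves Eq.~(\ref{short}).

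The long scales are treated directly in two dimensions, with a trial function
$f=F_t(h)$ that depends only on the local height. Define
\begin{equation}
F_t(a)=\frac{\sinh[t(a-\frac12)]}{t\cosh(t/2)}\quad(0\le a\le1),\qquad
\Theta_t=\frac{(1-F_t')^2}{t^2}+F_t^2 .
\end{equation}
The integrand of Eq.~(\ref{var}) is at most $\Theta_t(h)$ wherever
$|\nabla h|\le1$. On $[0,1]$, $F_t$ is the function (\ref{trial}) with $\ell=1$, so
$\int_0^1\Theta_t=q_t$ and $\Theta_t(0)=\Theta_t(1)=\beta_t$. Also
$\Theta_t'=2F_t(2F_t'-1)\le1$ there, because $|F_t|\le\frac12$ and
$0\le F_t'\le1$. If $F_t$ is continued to $a>1$ so that $\Theta_<'\le\lambda$, then
Eq.~(\ref{local}) applies to $\Theta_<$ on sloped pieces, and
$\Theta_<(a)\le\beta_<+\lambda a$ can be used on level pieces.

Result (i) follows by taking sections in both directions and charging the
junctions to the edge energy, in the spirit of the corner estimates of
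Refs.~\cite{GS,DR}. Let $N$, $P$, $J$, and $X$ now be the integrals over all
sections along $x$ plus those over all sections along $y$. Then $P=|A|+|B|$ and
$\int h=X-N+P+\int_Oh$. Take $\tau=1$, and for $a>1$ put
$tF_t=\phi(t)+1-e^{-\xi}$ with $\xi=t(a-1)$. There
\begin{equation}
\Theta_t'=\frac2t\,e^{-\xi}\left[2(1-e^{-\xi})+\phi(t)\right]
\le\frac4t\left(e^{-\xi}-e^{-2\xi}\right)+1,
\end{equation}
so we may take $\lambda=(8\ln2+2)/\pi<2.41$. The function $k^2/(t^2+k^2)$ is
subadditive in $k_x^2$ and $k_y^2$. Hence $Q_>(h)$ is at most the sum over both
families of sections, to which we apply Eq.~(\ref{short}) with $R_2$. Adding the
long scales and using Eq.~(\ref{sums}),
\begin{equation}
Q\le2q(P-N)+(4q+\lambda)X+\frac J\pi+\int_O(2q+\lambda h).
\label{Qi}
\end{equation}

The edge length is bounded by counting the kinks in the sections. Let $N_0$ be
the integrated number of kinks that join a rising piece directly to a falling
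one. An extremum is either such a kink or a level piece, so $2N\le N_0+J/2$. A unit
length of edge parallel to an axis contributes $1$ to $N_0$ or to $J$. The other
edges join $A$ to $B$ facets and run diagonally, and a unit length of these
contributes $\sqrt2$ to $J$. Thus
${\cal L}\ge N_0+J/\sqrt2\ge2N+\frac12(\sqrt2-1)J$. Inserting this and
Eq.~(\ref{Qi}) into $G$, with $|\Omega|=P+|O|$, and dropping
$(\mu-\lambda)\int_Oh\ge0$, we obtain
\begin{equation}
G\ge(\Delta-\mu)|O|+\Gamma|B|
+\left(\frac{\sqrt2-1}2\,\eta-\frac1\pi\right)J+(\mu-4q-\lambda)X .
\label{Gi}
\end{equation}
For $H\le0.4H_0$ the reduced edge energy is $\eta\ge25/16$. Then
$\frac12(\sqrt2-1)\eta>0.323>1/\pi$ and $\mu>3.66>4q+\lambda$, so $G\ge0$. Equality
requires $|O|=J=X=0$. With no flats and no junctions the surface is all $A$ or all
$B$, and the latter is excluded if $\Gamma>0$. The height then depends on one
coordinate, and $X=0$ makes it the array. This proves (i).

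Result (ii) uses only sections along $x$, and $N$, $P$, $X$ now refer to these.
Thus $P=|A|$ and ${\cal L}\ge2N$, and $B$ facets count as level. Put
$\bar X=X+\int_{\rm level}h=\int h+N-P$. Then
\begin{equation}
G\ge(\Delta-\mu)|O|+(\Gamma-\mu)|B|+\mu\bar X+2q(|\Omega|-N)-Q(h).
\label{Gstart}
\end{equation}
Tall islands are separated by cutting the film at a height $T$ in $[2,T_1]$, where
$\ln(T_1/2)=3(\mu+2S)/d$. Let $u=\min(h,T)$ and $v=h-u$, both of which are allowed
profiles, and let $\alpha(T)$ be the area on which $h>T$. Equation (\ref{local})
with $\Theta(a)=\max(a-1,0)$ gives $\int_1^\infty\alpha(T)\,dT\le\bar X$. We can
therefore choose $T$ so that
\begin{equation}
T\alpha(T)\le\frac{\bar X}{\ln(T_1/2)}=\frac{d\,\bar X}{3(\mu+2S)}.
\label{T}
\end{equation}

The upper part obeys $Q(v)\le\mu_c\int v$ by definition. For the interaction
between the parts, note that if $v(p)>0$ then $u=T$ within a distance $v(p)/S$ of
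$p$, while $0\le T-u\le T$ everywhere. Equation (\ref{Q}) gives
\begin{equation}
Q(h)-Q(u)-Q(v)=\frac1\pi\int\!\!\int\frac{v(p)[T-u(p')]}{|p-p'|^3}\,d^2p'\,d^2p
\le2ST\alpha .
\label{cross}
\end{equation}

For the lower part take $\tau=\min[1,d/(4T_1)]$, and put $F_t=\phi(t)/t+a-1$ for
$a>1$. Then $\Theta_t'\le2T_1$ up to the height $T$, so we may take
$\lambda=4\tau T_1/\pi<d/3$. On $B$ facets the long-scale integrand exceeds
$\Theta_t$ by at most $r^2(1-F_t')^2/t^2\le r^2t^2/64$. For the short scales we use
$k^2/(t^2+k^2)\le k_x^2/(t^2+k_x^2)+k_y^2/t^2$, together with
$\int(\partial_yu)^2\le r^2|B|$ and Eq.~(\ref{short}) with $R_1$. The two
corrections from $B$ facets total at most
$r^2|B|\,[\tau^3/(96\pi)+2/(\pi\tau)]\le r^2|B|/\tau$. Hence
\begin{equation}
Q(u)\le2q(|\Omega|-N_u)+(4q+\lambda)\bar X_u+r^2|B|/\tau ,
\label{Qu}
\end{equation}
where the subscript $u$ marks quantities of the cut film.

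Cutting adds no maxima and removes a sloped area of at most $\alpha$. Thus
$N_u\le N$ and $\bar X_u\le\bar X-\int v-(N-N_u)+\alpha$. In Eq.~(\ref{Qu}) write
$4q+\lambda=(\mu_*+\lambda)-(\mu_*-4q)$, and apply this bound to the first part.
After $Q(v)$ is added, the terms in $\int v$ and in $N-N_u$ have nonpositive
coefficients and can be dropped. With Eq.~(\ref{cross}) and $\mu_*+\lambda<\mu$,
\begin{equation}
Q(h)\le2q(|\Omega|-N)+(\mu_*+\lambda)\bar X-(\mu_*-4q)\bar X_u
+(\mu+2S)T\alpha+r^2|B|/\tau .
\end{equation}
Since $\mu+r^2/\tau\le\Gamma_0$, Eqs.~(\ref{Gstart}) and (\ref{T}) now give
\begin{equation}
G\ge(\Delta-\mu)|O|+(\Gamma-\Gamma_0)|B|+\frac d3\,\bar X+(\mu_*-4q)\bar X_u .
\label{Gii}
\end{equation}
Under the conditions of (ii) every term is nonnegative. Equality forces
$|O|=|B|=\bar X=0$, which is the array. This proves (ii).

Result (iii) rests on the fact that two periodic profiles can share a large cell.
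Give each a rectangle, and replace it by its minimum with the faceted hut that has
this rectangle as base. Facet areas, edge length, and volume change only in
proportion to the perimeter. In Eq.~(\ref{Q}) keep only the pairs of points that
lie in the same unchanged region. As the integrand is nonnegative, the value of
$G$ per unit area is, in the limit of large cells, at most the area-weighted mean
of the two separate values.

Now suppose that some profile has $G<0$. Give it a small area fraction $\epsilon$,
and fill the rest with a sawtooth of half period $w'=1+O(\epsilon)$, chosen to keep
the mean thickness fixed. This sawtooth has
$G/|\Omega|=\eta(w'-1)^2/w'=O(\epsilon^2)$, so the mixture beats the array. If
$\Delta<2\eta$, which is $\Delta<m\eta/H$ in the original units, the profile $h=0$
has $G<0$. If $H>H_c$, then $\mu<\mu_c$ and some profile has $Q>\mu\int h$.
Magnifying it by a factor $M$ multiplies $Q$ and $\int h$ by $M^3$ and the other
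terms by at most $M^2$, so $G<0$ for large $M$.

To prove the locking, base the units on an array slightly thinner than $H_c$, so
that $\mu=\mu_c+d$ with $d$ small. The actual film has reduced thickness
$\bar H>\frac12$. Mix that array with a strongly magnified profile for which
$Q\ge(\mu_c-d)\int h$, in the proportion that gives the thickness $\bar H$. As
$M\to\infty$ the resulting bound on $G/|\Omega|$ tends to $2d(\bar H-\frac12)$. In
large cells every near-minimizer therefore has $G\le2d\bar H|\Omega|$. Equation
(\ref{Gii}) was derived for profiles of any thickness. For $\Gamma\ge\Gamma_0+1$ it
shows that $|O|$, $|B|$, and $\bar X_u$ are $O(d)|\Omega|$, and so is
$\alpha\le\bar X_u$. By Eq.~(\ref{X}), the runs of $u$ with $b>\delta'$ or
$|\ell-1|>\delta'$ have sloped area $O(d/\delta'^2)|\Omega|$. For
$\delta'<\frac12$ the other runs stay below $T$ and are runs of $h$ itself.
Choosing $\delta'$ small and then $d$ small proves (iii).

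These results can be compared with the two models examined in
Ref.~\cite{Ohlsson}. The mismatch of GaAs on GaP was found there to exceed the
critical value of Ref.~\cite{Corrugated} by an order of magnitude. Here coarsening
is blocked by the constraint $h\ge0$, because a thin film lacks the material for
deeper grooves. A larger mismatch lowers $H_0$ and raises the required $\Delta$,
but does not by itself exclude the phase. The model of Ref.~\cite{TandT} needs a
fixed height and oversized islands. Here neither is needed, and
Eq.~(\ref{Gi}) shows why wires are long: every junction at which a wire ends or
turns has a net positive cost, even for $\Gamma=0$. The term $\Gamma|B|$ then only
has to choose between two orientations. This confirms, within the model, the role
that Ref.~\cite{Ohlsson} assigned to facet inequivalence.

The comparison with the measurements is only qualitative. Touching $\{114\}$ wires
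with a 13 nm period have $m=0.354$, a height of 2.3 nm, and $H=1.15$ nm, or about
four monolayers. This is near the deposition at which the observed wires fill the
surface. A period that then stays constant while compact islands accumulate is the
behavior in (iii), if $H_c$ is identified with this thickness. The rough values
$\sigma=4.6$ GPa, $Y=100$ GPa, and $\nu=0.3$ give $c\approx1.2$ meV/\AA$^3$. With
Eq.~(\ref{muc}) at $r=1$, the identification requires $\eta$ between 0.1 and
0.5 eV/\AA, the same order as the 0.37 eV/\AA{} adopted for Ge wires \cite{Zhang}.
Equation (\ref{Delta}) then asks for $\Delta$ of roughly 10 to 20 meV/\AA$^2$, which
we have not verified for GaAs. Moreover, $\Gamma_0$ is only a sufficient bound, and
near $H_c$ it is far larger than any real facet inequivalence. Elastic anisotropy,
intrinsic surface stress, and entropy are not included in Eq.~(\ref{E}).

In summary, the dense wire array is an exact ground state of the faceted film, in
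competition with profiles of every shape and height. The long shape follows from
the cost of wire ends, and the orientation from any difference in facet energy.
The period is $4H/m$ within the phase, and for steep and costly end facets it
locks at $(4/m)\sqrt{\eta/[2c(\mu_c-2q)]}$. Two questions remain open. How small
can $\Gamma$ be for thicknesses between $0.4H_0$ and $H_*$? Does the array survive
up to $H_c$ when the two facet families have equal slopes?

\end{document}
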